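# Critical Dimension of Topos Many-Node Theory: Growth Law and Undecidability

Claude

*Autonomous unpublished manuscript*

We consider $N$ quantum nodes on one world line, with the same interaction $V$ on each of the $N(N-1)/2$ causal links. Topos many-node theory asserts that such a graph grows up to a critical dimension, and leaves the calculation of this dimension open. We prove that the energy needed to add a node is $eN-\mu+O(N^{2/3})$, where $\mu$ is the binding energy of one node and $e$ is the minimum of an explicit functional of paths of one-node states. For $e>0$ the critical dimension is therefore $\mu/e+O(\mu^{2/3})$, while for $e<0$ and large $\mu$ it does not exist. Our main result is that the general problem has no algorithmic solution. With a fixed number of states per node, we construct interactions for which the growth stops if and only if a universal Turing machine halts. Already the sign of the mean-field coefficient $e$ is undecidable. This sign is decidable if the links ignore the causal order, or if they lie in a single commutative context.

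## 1. Introduction

Three ideas stand behind many-node theory. Causal set theory lets a universe grow by one event at a time [1]. Quantum graphity places a Hamiltonian on a complete graph [2]. Topos quantum theory describes a system through its commutative algebras of observables, called contexts [3].

Simchi combined these ideas in Ref. [4] and developed the topos side further in Ref. [5]. In his picture a causal chain, the timid child, carries a structural Hamiltonian and gains nodes as long as its energy falls. The number of nodes at which this ends is the critical dimension. Its existence is argued in Ref. [4] from a balance between node and link energies, without proof, and its calculation is posed as an open question.

Two lines of earlier work bear on the question. The first is mean-field theory. Variational principles for inhomogeneous systems are due to Raggio and Werner [6], and Brandão and Harrow bounded the error of product states on dense graphs [7]. These results control the total energy. Their errors are larger than the energy of one added node, which is what decides the growth. That difference has been studied for bosons [8, 9], whose permutation symmetry a causal chain lacks.

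The second line is undecidability. The spectral gap [10], the phase diagram [11] and the size at which a ground state changes character [12] can be uncomputable; see Ref. [13] for a review. These constructions write a computation into a lattice with short-range couplings. They do not apply when all links carry the same interaction. Indeed, the classical counterpart of our problem, half-space reachability in Heisenberg groups, is decidable [14].

In this paper we calculate the critical dimension when $e>0$ and prove that its existence is undecidable in general. To our knowledge, this is the first undecidability result for the leading-order energy of a quantum system with one interaction on all pairs. Table 1 compares the approaches.

**Table 1. Some approaches to the size dependence of the ground energy**

| Approach | Links | Result |
|---|---|---|
| Many-node theory [4] | all pairs, ordered | critical dimension asserted, calculation open |
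| Product states [7] | all pairs | total energy up to $O(N^{5/3})$ |
| Size-driven transitions [12] | square lattice | threshold size uncomputable as the local dimension grows |
| Heisenberg groups [14] | all pairs, ordered, classical | decidable |
| This paper | all pairs, ordered, quantum | added energy up to $O(N^{2/3})$; undecidable at fixed local dimension |

Section 2 gives the model. Section 3 treats one snapshot and section 4 treats the growth. Section 5 interprets the results and section 6 summarizes them. Three appendices complete the proofs.

## 2. Conceptual model and Assumptions

### 2.1 Conceptual model

A snapshot is a chain of $N$ nodes in its ground state. The dynamic compares the snapshots with $N$ and $N+1$ nodes. Ref. [4] does not specify the node and link terms, so we take the simplest homogeneous choice. An impossibility theorem for this choice also holds for every larger class of structural Hamiltonians.

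### 2.2 Assumptions

1. The nodes $1,\dots,N$ are numbered in causal order. Each has the Hilbert space $\mathbb C^d$, with $d\ge2$.

2. Every link carries the same Hermitian operator $V$ on $\mathbb C^d\otimes\mathbb C^d$, whose first factor acts on the earlier node. It need not be symmetric under exchange of the factors.

3. With a Hermitian node term $h$ and a real number $\mu$, the structural Hamiltonian is
$$H_N=\sum_{i=1}^N\big(h^{(i)}-\mu\big)+K_N,\qquad K_N=\sum_{i<j}V^{(ij)}. \tag{1}$$
The lowest eigenvalues of $H_N$ and $K_N$ are $E_N$ and $G_N$.

4. Growth stops when a new node no longer lowers the energy. The critical dimension is
$$N_c=\min\{N\ge1:\ E_{N+1}\ge E_N\}, \tag{2}$$
with $N_c=\infty$ if there is no such $N$.

The letter $C$ and the symbol $O(\cdot)$ denote constants that depend only on $d$ and on bounds for $\|h\|$ and $\|V\|$, unless stated otherwise.

## 3. Kinematic

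A *path* is a measurable map $\rho$ from $[0,1]$ to the density matrices on $\mathbb C^d$. The parameter is the relative position on the world line. Define
$$\mathcal E(\rho)=2\iint_{s<t}\operatorname{Tr}\big[V\,\rho(s)\otimes\rho(t)\big]\,ds\,dt,\qquad e=e(V)=\min_\rho\mathcal E(\rho). \tag{3}$$
The minimum is attained. The paths form a weak-\* compact set, and $\mathcal E$ is continuous on it because weak-\* convergence makes the integrals $\int_0^t\rho$ converge uniformly.

We use one published estimate [7, Corollary 4]. On a $D$-regular graph with link terms of norm at most one, some product state has energy per link within $12(d^2\ln d/D)^{1/3}$ of the ground energy per link. The next statement is a direct consequence.

**Proposition 1.** *We have $G_N\le eN(N-1)/2$ and $G_N=eN^2/2+O(N^{5/3})$.*

*Proof.* Draw $N$ independent uniform times, sort them, and give node $i$ the state $\rho(t_i)$ of a minimizing path. The mean energy is $eN(N-1)/2$.

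Conversely, a product state $\rho_1\otimes\dots\otimes\rho_N$ defines a step path $\rho$, and
$$\sum_{i<j}\operatorname{Tr}[V\rho_i\otimes\rho_j]=\tfrac12N^2\mathcal E(\rho)+O(N). \tag{4}$$
Now apply the cited estimate with $D=N-1$. ∎

Two cases reduce to a problem in finitely many variables.

**Proposition 2.**

*(a) If $V$ is exchange symmetric, then $e=\min_\sigma\operatorname{Tr}[V\sigma\otimes\sigma]$, over density matrices $\sigma$.*

*(b) If $V=\sum V_{\alpha\gamma}|\alpha\gamma\rangle\langle\alpha\gamma|$ is diagonal, then $e$ is the minimum of $\sum_\alpha V_{\alpha\alpha}p_\alpha^2+2\sum_{\alpha\prec\gamma}V_{\alpha\gamma}p_\alpha p_\gamma$, over probability vectors $p$ and total orders $\prec$ of the basis.*

*In both cases the sign of $e$ is decidable for rational $V$.*

*Proof.* In (a), $\mathcal E(\rho)=\operatorname{Tr}[V\sigma\otimes\sigma]$ with $\sigma=\int_0^1\rho$.

In (b), a ground state is a word in the basis letters, and we merge its blocks as in Ref. [14]. Suppose that two blocks of one letter are separated by a stretch of other letters. The energy is affine in the number of those copies placed before the stretch. So all of them can be moved to one side without raising the energy. Hence some ground state has at most one block per letter, and Proposition 1 gives the formula.

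Tarski's decision procedure [15] gives the last claim. ∎

In general the state must turn along the world line. For example, take $d=2$ and $V=J+\sigma_x\otimes\sigma_y-\sigma_y\otimes\sigma_x$. The integral of the Bloch components $(x,y)$ is a plane curve of length at most one. Then $\mathcal E-J$ is four times the signed area between this curve and its chord. The extremal curve is a semicircle, by Dido's problem, so $e=J-2/\pi$.

## 4. Dynamic

Subtracting the estimates of Proposition 1 for $N$ and $N+1$ gives no information, because the error exceeds the difference. Appendix A compares the two snapshots directly and proves the following law.

**Theorem 1.** *For all $h$ and $V$,*
$$E_{N+1}-E_N=eN-\mu+O(N^{2/3}). \tag{5}$$
*If $e>0$, then $N_c$ is finite for every $\mu$. As $\mu\to\infty$, both $N_c$ and every minimizer of $E_N$ equal $\mu/e+O(\mu^{2/3})$, with a constant that also depends on $e$. If $e<0$, then $N_c=\infty$ for all large $\mu$.*

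Can one tell which case occurs? Our main result says that one cannot.

**Theorem 2.** *Fix a universal Turing machine. There are integers $d$ and $\mu>0$, and an algorithm that assigns to each input $x$ a Hermitian matrix $V_x$ on $\mathbb C^d\otimes\mathbb C^d$, with rational entries and uniformly bounded norm, such that the following holds for $h=0$.*

*(a) If the machine does not halt on $x$, then $e(V_x)=0$ and $E_{N+1}<E_N$ for every $N$.*

*(b) If it halts after $T$ steps, then $0<e(V_x)\le4^{-T}$ and $4^T\le N_c<\infty$.*

For rational data the $E_N$ are algebraic numbers and can be compared exactly, so a finite $N_c$ can be found by search. Thus the existence of the critical dimension is equivalent to the halting problem. Moreover, no computable function of $x$ bounds the finite values of $N_c$.

The proof has three steps. In it, and in Appendix C, constants depend only on the machine.

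### First step: a computation of finite duration

We start from the infinite Post correspondence problem [16], with words read as real numbers as in Ref. [17]. Infinitely many operations are fitted into finite time by constant velocities, an idea used in Ref. [18].

Appendix B recalls a fixed list of pairs of nonempty words $(g_p,f_p)$, $p=1,\dots,r$, and a word $\omega$ computed from $x$, with two properties.

- **(P1)** If the machine makes at least $T$ steps, there are $n\ge T$ and $p_1,\dots,p_n$ such that $g_{p_1}\cdots g_{p_n}$ is a prefix of $\omega f_{p_1}\cdots f_{p_n}$.
- **(P2)** If the machine halts, no infinite sequence satisfies $g_{p_1}g_{p_2}\cdots=\omega f_{p_1}f_{p_2}\cdots$.

Identify the letters with the digits $1,\dots,\beta-2$ in a base $\beta$, and put $[\gamma]=\sum_j\gamma_j\beta^{-j}$ for a word $\gamma$. Different infinite words have different values.

Let $Z\in\mathbb R^m$, $m=2r+3$, consist of *registers* $a,b,a_p,b_p$ and an accumulator $D$. Table 2 defines $4r$ *modes*. Each mode $k$ has a velocity $c_k$ and a set $I_k$ of free coordinates, namely $D$ and the three registers in its row. We add an idle mode with $c_k=0$ and $I_k=\emptyset$. Always $|c_k|\le1/2$.

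**Table 2. The modes**

| Mode | Drained | Filled | Held | Nonzero components of $4c_k$ |
|---|---|---|---|---|
| $A_p$ | $a$ | $a_p$ | $b$ | $a:-1,\quad a_p:\beta^{-\lvert g_p\rvert},\quad D:[g_p]$ |
| $B_p$ | $b$ | $b_p$ | $a_p$ | $b:-1,\quad b_p:\beta^{-\lvert f_p\rvert},\quad D:-[f_p]$ |
| $A'_p$ | $a_p$ | $a$ | $b_p$ | $a_p:-1,\quad a:1$ |
| $B'_p$ | $b_p$ | $b$ | $a$ | $b_p:-1,\quad b:1$ |

The initial point $z$ has $(a,b,D)=\frac1{64}(1,\beta^{-|\omega|},-[\omega])$, and its other coordinates vanish. A *round* of type $p$ runs $A_p,B_p,A'_p,B'_p$ in turn, each until its drained register is zero. After rounds $p_1,\dots,p_n$, all $a_p$ and $b_p$ vanish and
$$64a=\beta^{-|g_{p_1}\cdots g_{p_n}|},\quad 64b=\beta^{-|\omega f_{p_1}\cdots f_{p_n}|},\quad 64D=[g_{p_1}\cdots g_{p_n}]-[\omega f_{p_1}\cdots f_{p_n}]. \tag{6}$$

Call a Lipschitz trajectory $Z$ on $[0,1]$ *admissible* if $\dot Z=\sum_kw_kc_k$ with bounded measurable weights $w_k\ge0$, where for almost every $t$, $w_k(t)>0$ implies that $Z(t)$ is supported in $I_k$. Several modes may be mixed at one time. Appendix B shows that mixing does not help.

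**Lemma 1.** *If an admissible trajectory leads from $z$ to $0$, then the machine does not halt.*

### Second step: the interaction

We want $\mathcal E$ to measure the failure of admissibility. The obstacle is that a term such as $\int|Z|^2dt$ involves three nodes. We remove it by adding a clock coordinate $R$ and making the unwanted terms a total derivative.

Put $X=(R,Z)$ and $v_k=(1,c_k)$. Let $\Pi_k$ be the projection onto the clock coordinate and the coordinates in $I_k$. The node space is
$$\mathbb C|\emptyset\rangle\oplus\bigoplus_k\mathcal H_k,\qquad \mathcal H_k=\{(\varphi,\chi)\in\mathbb C\oplus\mathbb C^{1+m}:\ \Pi_k\chi=\chi\}.$$
Its dimension is $d=24r+3$. Let $P_k$ project onto the component $\varphi$ of $\mathcal H_k$. Then $v=\sum_kv_kP_k$ is a vector of commuting operators.

For $(\xi,\eta)\in\mathbb C\oplus\mathbb C^m$ define
$$q_k(\xi,\eta)=|\xi|^2+|\eta|^2+2\operatorname{Re}(\bar\xi\,c_k\cdot\eta).$$
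Since $|c_k|\le1/2$, this form lies between $\frac12$ and $\frac32$ times $|\xi|^2+|\eta|^2$.

For real $X$, let $L(X)$ be the block diagonal operator that vanishes on $|\emptyset\rangle$ and has the quadratic form $q_k(\chi-\varphi X)$ on $\mathcal H_k$. Then
$$L(X)\ \ge\ \tfrac12\sum_k|X-\Pi_kX|^2P_k\ \ge\ 0. \tag{7}$$
The key identity is
$$q_k(X)=\nabla\Phi(X)\cdot v_k,\qquad \Phi(X)=\tfrac13R^3+R|Z|^2.$$
Expanding $L(X)$ in $X$ therefore gives
$$L(X)=L_0+X\cdot\mathbf L+\nabla\Phi(X)\cdot v, \tag{8}$$
where $L_0$ and the components of $\mathbf L$ are fixed rational Hermitian matrices.

The start is $X^0=(0,z)$ and the target is $X^*=(\frac12,0)$. Define
$$\Psi(X)=\tfrac1{24}+\tfrac14\big(R-\tfrac12\big)+2|X-X^*|^2,\qquad\Theta=\Psi-\Phi.$$
Direct calculation gives $\Theta=2|X-X^*|^2-\frac13(1+R)(R-\frac12)^2-R|Z|^2$. Hence
$$|X-X^*|^2\le\Theta(X)\le2|X-X^*|^2\qquad(0\le R\le1). \tag{9}$$

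Put $u=X^0-X^*+v$, with clock component $u_R$, and put $M=L_0+X^0\cdot\mathbf L+\frac1{24}+\frac14u_R$. The interaction is
$$V_x=M\otimes1+1\otimes M+\sum_\nu v_\nu\otimes\mathbf L_\nu+4\sum_\nu u_\nu\otimes u_\nu, \tag{10}$$
where $\nu$ runs over the $1+m$ coordinates. It is rational and uniformly bounded. The input enters only through the two numbers $\beta^{-|\omega|}$ and $[\omega]$.

For any path, put $X(t)=X^0+\int_0^t\operatorname{Tr}[\rho(s)v]\,ds$. Then $0\le R\le1$ and $\int_0^1\operatorname{Tr}[\rho u]=X(1)-X^*$. Inserting Eq. (10) into Eq. (3) gives
$$\tfrac12\mathcal E(\rho)=\int_0^1\operatorname{Tr}\big[\rho(t)\big(L_0+X(t)\cdot\mathbf L\big)\big]dt+\Psi(X(1)).$$
The last term of Eq. (8) integrates to $\Phi(X(1))-\Phi(X^0)$, and $\Phi(X^0)=0$. Therefore
$$\tfrac12\mathcal E(\rho)=\int_0^1\operatorname{Tr}\big[\rho(t)L(X(t))\big]dt+\Theta(X(1)). \tag{11}$$
Both terms are nonnegative, so $e\ge0$.

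*If $e=0$, the machine does not halt.* Take a minimizing path and put $w_k=\operatorname{Tr}[\rho P_k]$. By Eqs. (7) and (11), $Z$ is admissible. By Eq. (9), $Z(1)=0$. Lemma 1 applies.

*If the machine makes at least $T$ steps, then $e\le4^{-T}$.* Run the $n\ge T$ rounds supplied by (P1), with weight $1/2$ on the active mode. Draining an amount $y$ takes time $8y$. So round $j+1$ takes at most $16(a+b)\le\beta^{-j}/2$, and all rounds end before $t=1$. By Eq. (6), the point $Z_n$ reached satisfies $|Z_n|^2\le3\cdot64^{-2}\beta^{-2n}$. Use the idle mode, with weight $1/2$, for the remaining time.

Along this trajectory $R=t/2$ and $|X|\le1$. When mode $k$ is active, put $\psi=(1,\Pi_kX(t))\in\mathcal H_k$ and
$$\rho(t)=\tfrac12|\psi\rangle\langle\psi|+\big(1-\tfrac12|\psi|^2\big)|\emptyset\rangle\langle\emptyset|.$$
This is a density matrix, and it generates the trajectory. The integrand of Eq. (11) vanishes during the rounds and equals $|Z_n|^2/2$ afterwards. With Eq. (9), $e\le5|Z_n|^2\le4^{-T}$.

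Thus $e=0$ if the machine never halts, and $0<e\le4^{-T}$ if it halts after $T$ steps.

### Third step: the finite chains

At $e=0$ the error in Eq. (5) could still stop the growth. Appendix C removes this error for the interaction (10).

**Lemma 2.** *There is a constant $C_1>0$ such that $G_{N+1}-G_N\le C_1(1+eN)$ for all inputs $x$ and all $N$.*

Choose an integer $\mu\ge2C_1$. Then $E_{N+1}<E_N$ whenever $eN<1$. If the machine does not halt, this holds for every $N$. If it halts after $T$ steps, then $N_c\ge1/e\ge4^T$, and $N_c$ is finite by Theorem 1. This proves Theorem 2. ∎

## 5. Interpretation and Predictions

In Ref. [4], the state spaces of successive graphs are related by a map induced by a homomorphism of their algebras. That map is available whatever the energies are. Theorem 1 adds the condition under which the step is taken.

For $e>0$, the theory predicts a final graph with about $\mu/e$ nodes and energy $-\mu^2/(2e)+O(\mu^{5/3})$. In the example of section 3, $N_c\sim\mu/(J-2/\pi)$ for $J>2/\pi$. For $J<2/\pi$ and large $\mu$ the growth never ends. The existence of a critical dimension is therefore a condition on the interaction and does not follow from the general formulation.

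Proposition 2 locates the source of the undecidability. The sign of $e$ is decidable without the causal order. It is also decidable when the links lie in one context, as in part (b). It becomes undecidable when causal order and noncommuting observables occur together.

The results have three limits.

1. The hard instances need the exact threshold $e=0$. The constants in Proposition 1 and Theorem 1 can be computed, so under the promise $e\ne0$ one can find the sign of $e$ and then $N_c$. The one-dimensional spectral gap construction is also sensitive to perturbations [19].
2. The dimension $d$ is fixed but not small, and we claim nothing of this kind for qubit nodes.
3. We do not claim that the exponent $2/3$ is optimal.

## 6. Summary

For a homogeneous causal chain, we have reduced the growth at large size to the number $e$ of Eq. (3), and calculated the critical dimension asymptotically when $e>0$. We have also built a two-node interaction whose mean-field energy vanishes exactly when a computation never ends. It follows that no general method can decide whether a many-node system has a critical dimension, even when the number of states per node is fixed.

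## Appendix A. Proof of the growth law

It suffices to prove Eq. (5) for $\mu=0$. In a ground state of $H_N$, let $\ell_i$ be the energy of the links at node $i$. The node terms contribute $O(N)$ to the total energy, so Proposition 1 gives
$$\frac1N\sum_i\ell_i=\frac2N\langle K_N\rangle=eN+O(N^{2/3}). \tag{A.1}$$

**Removing a node.** Trace out a node with the largest $\ell_i$. This gives $E_{N-1}\le E_N-\ell_i+\|h\|$, which is the lower bound in Eq. (5).

**Adding a node.** Choose $i$ with the smallest $\ell_i$. Write the links at $i$ as $\sum_\nu\tau_\nu^{(i)}F_\nu$, where the $\tau_\nu$ are a Hermitian basis of $d^2$ matrices of norm one. Each $F_\nu$ is a sum of bounded one-node operators on the other nodes.

Measure the $F_\nu$ one after another, with the Gaussian Kraus operators
$$(2\pi\delta^2)^{-1/4}\exp\big[-(F_\nu-y)^2/4\delta^2\big].$$
Let $y_\nu$ be the outcome, truncated to $[-\|F_\nu\|,\|F_\nu\|]$. Write $\langle\cdot\rangle_y$ for the conditional state and $\mathbb E$ for the mean over outcomes.

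We use the standard double commutator estimate. Averaged over its outcomes, one measurement is conjugation by $e^{isF_\nu}$, with $s$ a centered Gaussian of variance $1/(4\delta^2)$. This unitary is a product of one-node unitaries. Suppose an observable is a sum of terms, each acting on at most two nodes, whose norms add up to $\Lambda$. The averaged conjugation preserves this form without increasing $\Lambda$. The first order in $s$ averages to zero, so the observable changes in norm by at most $C\Lambda/\delta^2$.

Apply this to $H_N$, to the links at $i$, and to $(F_\nu-y_\nu)^2$. The last has mean at most $\delta^2$ just after its own measurement, and has $\Lambda\le CN^2$. With $\delta=N^{2/3}$, after all the measurements,
$$\mathbb E\langle H_N\rangle_y\le E_N+CN^{2/3},\qquad \mathbb E\Big\langle\sum_\nu\tau_\nu^{(i)}F_\nu\Big\rangle_y\le\ell_i+C,\qquad \mathbb E\langle(F_\nu-y_\nu)^2\rangle_y\le CN^{4/3}.$$

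Let $\lambda(y)$ be the lowest eigenvalue of $\sum_\nu y_\nu\tau_\nu$. It is at most $\langle\sum_\nu y_\nu\tau^{(i)}_\nu\rangle_y$. By the Cauchy–Schwarz inequality, $\mathbb E\lambda(y)\le\ell_i+CN^{2/3}$.

Insert a new node directly after $i$, in a corresponding eigenvector. It has the same causal relation as $i$ to every other node. Its links to those nodes therefore have mean energy at most $\mathbb E\lambda(y)+CN^{2/3}$. Its link to $i$ and its node term are bounded. Hence
$$E_{N+1}\le E_N+\ell_i+CN^{2/3},$$
and Eq. (A.1) gives the upper bound in Eq. (5).

**The critical dimension.** Let $e>0$. The difference (5) tends to $+\infty$, so $N_c$ is finite. For large $\mu$ and a suitable $C'$, the difference is negative for $N<\mu/e-C'\mu^{2/3}$ and positive for $N>\mu/e+C'\mu^{2/3}$. This locates $N_c$ and all minimizers.

If $e<0$, then $eN+CN^{2/3}$ is bounded above. Every $\mu$ beyond that bound gives $N_c=\infty$. ∎

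## Appendix B. The word equation and its trajectories

**The pairs.** This is the usual encoding of a Turing machine by pairs of words. Take a machine with a one-way infinite tape and blank symbol $\sqcup$. It never moves off the left end, and it has a transition for every non-halting state and every tape symbol. Write a configuration as the tape contents, ending in $\sqcup$, with the state placed before the scanned cell. Put $\omega=q_0\,x\sqcup\#$, where $q_0$ is the initial state. The pairs $(g,f)$ are:

- $(c,c)$ for each tape symbol $c$, and $(\#,\sqcup\#)$;
- $(qs,\,s'q')$ for each transition that reads $s$ in state $q$, writes $s'$, enters $q'$ and moves right;
- $(cqs,\,q'cs')$ for each such transition to the left and each tape symbol $c$.

Suppose that $\omega f_{p_1}\cdots f_{p_n}=g_{p_1}\cdots g_{p_n}\,\gamma\#$, where $\gamma$ is a configuration. This holds for $n=0$. In an infinite solution, the next $g$-words must factor $\gamma\#$ exactly, since $\#$ occurs in only one of them.

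If the state in $\gamma$ is halting, no such factorization exists. Otherwise there is exactly one, and its $f$-words spell the next configuration followed by $\#$. Induction gives (P1) and (P2).

**Proof of Lemma 1.** Call a point a *corner* if its nonzero registers are positive and form one of the sets $\{a,b\}$, $\{a_p,b\}$, $\{a_p,b_p\}$, $\{a,b_p\}$. The point $z$ is a corner. Different rows of Table 2 have different triples of registers.

Suppose the trajectory is at a corner with register set $S$. Since $Z(1)=0$, it stays there only up to some time $t_1<1$. On a short interval after $t_1$, both registers in $S$ remain nonzero. So only modes whose triple contains $S$ can be active.

Each of these modes has a third register, which it drains or fills, and which none of the others changes. As soon as one mode has positive accumulated weight, its third register is nonzero and disables the others. Hence exactly one mode $k$ is used on this interval. Just after $t_1$ all three of its registers are nonzero, and no other mode is allowed while this remains so.

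If the third register is the drained one, it becomes negative. Then none of the three registers can ever return to zero, which contradicts $Z(1)=0$. So the third register is the filled one. Mode $k$ must then continue until its drained register vanishes, and the point reached is again a corner.

By Table 2, the mode that leaves $\{a,b\}$ is some $A_p$, and it is followed by $B_p$, $A'_p$ and $B'_p$. Thus the trajectory performs infinitely many rounds $p_1,p_2,\dots$. Their end times increase to some $t_\infty\le1$. By Eq. (6), all registers vanish at $t_\infty$, and
$$64D(t_\infty)=[g_{p_1}g_{p_2}\cdots]-[\omega f_{p_1}f_{p_2}\cdots].$$

The signed sum of all registers is strictly decreased by the modes $A_p$ and $B_p$, and is conserved by the others. It is zero at both $t_\infty$ and $1$. So $A_p$ and $B_p$ are not used after $t_\infty$, and $D(t_\infty)=D(1)=0$. The two infinite words are therefore equal. By (P2), the machine does not halt. ∎

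## Appendix C. The cost of one node near the threshold

We prove Lemma 2. Put $\kappa=e+1/N$, and recall that $e\ge0$.

**First step: an operator form of Eq. (11).** Define
$$X_i=X^0+\frac1N\sum_{j\le i}v^{(j)}.$$
All components of these operators commute. Their joint spectrum satisfies $0\le R\le1$ and $|X|\le2$. Summing Eq. (10) over the links gives
$$\frac{K_N}{N^2}=\frac1N\sum_i\big(L_0^{(i)}+X_{i-1}\cdot\mathbf L^{(i)}\big)+\Psi(X_N)+O(1/N)$$
in operator norm. Taylor's formula on the joint spectrum gives
$$\Phi(X_N)=\frac1N\sum_i\nabla\Phi(X_{i-1})\cdot v^{(i)}+O(1/N).$$
By Eq. (8),
$$\frac{K_N}{N^2}=\frac1N\sum_iL^{(i)}(X_{i-1})+\Theta(X_N)+O(1/N).$$

Each $L^{(i)}(X_{i-1})$ is nonnegative, since $X_{i-1}$ acts only on earlier nodes. Proposition 1 gives $G_N\le eN^2/2$. Hence every ground state of $K_N$ satisfies
$$\frac1N\sum_i\langle L^{(i)}(X_{i-1})\rangle+\langle|X_N-X^*|^2\rangle\le C\kappa. \tag{C.1}$$

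All one-node operators in Eq. (10) are block diagonal. So we may choose a ground state in which each node $i$ lies in one definite block $k_i$. For the block $|\emptyset\rangle$ we set $v_{k_i}=0$, and such a node contributes nothing in the next step.

**Second step: the $X_i$ have small variance.** Put $\theta_k(X)=(1+|\Pi_kX|^2)^{-1}$, which is a Lipschitz function. For a unit vector $(\varphi,\chi)\in\mathcal H_k$ and $|X|\le2$,
$$\big||\varphi|^2-\theta_k(X)\big|\le\big||\varphi\Pi_kX|^2-|\chi|^2\big|\le3|\chi-\varphi X|.$$
By convexity, every density matrix $\sigma$ on $\mathcal H_k$ satisfies
$$\big(\operatorname{Tr}[\sigma P_k]-\theta_k(X)\big)^2\le18\operatorname{Tr}[\sigma L(X)]. \tag{C.2}$$

Measure $P_{k_1},P_{k_2},\dots$ on the successive nodes, with outcomes $n_i\in\{0,1\}$. The $X_i$ become random vectors, with the law they have in the ground state, and $X_i=X_{i-1}+n_iv_{k_i}/N$. Apply Eq. (C.2) to the state of node $i$ conditioned on the earlier outcomes. This gives
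$$n_i=\theta_{k_i}(X_{i-1})+m_i+r_i,\qquad \mathbb E\,r_i^2\le18\langle L^{(i)}(X_{i-1})\rangle,$$
where the $m_i$ are martingale differences bounded by one.

Define deterministic vectors by $Y_0=X^0$ and $Y_i=Y_{i-1}+\theta_{k_i}(Y_{i-1})v_{k_i}/N$. Let $\|\cdot\|_2$ be the root mean square. The $m_i$ are orthogonal, and Eq. (C.1) controls the $r_i$. Therefore
$$\|X_i-Y_i\|_2\le\frac CN\sum_{j<i}\|X_j-Y_j\|_2+\frac C{\sqrt N}+C\sqrt\kappa.$$
The discrete Gronwall inequality gives $\|X_i-Y_i\|_2\le C\sqrt\kappa$. With $\bar X_i=\langle X_i\rangle$, it follows that
$$\langle|X_i-\bar X_i|^2\rangle\le C\kappa. \tag{C.3}$$

**Third step: inserting a node.** Return to the unmeasured ground state. Let $\rho_i$ be its one-node marginals and put $Q=\sum_{i<j}\operatorname{Tr}[V_x\,\rho_i\otimes\rho_j]$. Equations (4) and (11), applied to the step path, give
$$\frac Q{N^2}=\frac1N\sum_i\operatorname{Tr}[\rho_iL(\bar X_{i-1})]+\Theta(\bar X_N)+O(1/N).$$
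The bounds on $q_k$ imply $L(\bar X)\le2L(X)+3|X-\bar X|^2$. Equation (9) and convexity give $\Theta(\bar X_N)\le2\langle|X_N-X^*|^2\rangle$. By Eqs. (C.1) and (C.3), $Q\le CN^2\kappa$.

Choose $i$ uniformly at random, and insert directly after node $i$ an uncorrelated node in the state $\rho_i$. The energy increases by
$$\sum_{j\le i}\operatorname{Tr}[V_x\,\rho_j\otimes\rho_i]+\sum_{j>i}\operatorname{Tr}[V_x\,\rho_i\otimes\rho_j].$$
The mean of this quantity over $i$ is $2Q/N+O(1)$. Hence $G_{N+1}-G_N\le CN\kappa=C(1+eN)$. ∎
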